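# A false tiling is optimal among all networks of irregular model DNA particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three-patch model DNA particles are known to assemble into a false tiling of pentagons, hexagons and octagons. Its stability has so far been judged against two rivals, the 4.8.8 and 6.6.6 networks. Here we compare it with every network, periodic or not, and show that one of these three always has the least rotational free energy. The false tiling is the unique optimum, up to a vanishing fraction of defects, for patch angles between 101.25° and an explicit boundary that never exceeds 111.43°. We also find the exact patch width below which no fully bonded network exists. For the full model, including vibrational and configurational entropy, we prove that the low-temperature equilibrium state is locally the false tiling in an explicit strip above this width. An arbitrarily weak bending energy extends that conclusion to wide patches. All results are analytic.

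## I. Introduction

Branched DNA tiles can be programmed to form networks equivalent to tilings of the plane. Three-armed tiles have produced the 6.6.6 and 4.8.8 networks [1,2], and patchy discs with chemically selective bonds form these and the other Archimedean networks in simulation [3]. Preisler, Saccà and Whitelam [4] studied a disc whose small patch angle $\phi_0$ lies between the values 90° and 120° suited to 4.8.8 and 6.6.6. They found that it assembles into a *false tiling* of irregular pentagons, hexagons and octagons.

Their evidence for its stability consists of a rotational free-energy estimate, optimized over a one-parameter family of shapes, and numerical free-energy calculations. Both compare three structures, which were found by dynamic simulation and a unit-cell search. Other studies of patchy-disc tilings also rest on numerical searches [5]. A search cannot exclude networks with larger cells or with no period at all. Such rivals are plausible here: the false tiling is closely related to square-triangle tilings, which other patchy discs assemble as quasicrystals [6].

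In this paper we remove the restriction to a list of candidates. We give a sharp lower bound on the strain of an arbitrary network, valid for every convex measure of strain, and show that networks close to the bound have few defects.

Several ingredients come from earlier work. The rotational entropy of a bound disc was used in Refs. [4,7]. Treating angles as a flow between vertices and faces is standard in graph drawing [8]. Euler's formula and the discrete Gauss–Bonnet theorem underlie crystallization proofs for the triangular and honeycomb lattices [9–11]. In those problems the lattice realizes the preferred local geometry. Here no network does, and the task is to find the best way of sharing the strain.

We first count the faces of a network (Section II) and prove the bound (Section III). We then show that it is attained and obtain a phase diagram (Section IV). Section V treats positive temperature, and Section VI states what remains open.

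## II. In which the faces of an arbitrary network are counted

### A. The model

We use the Kern–Frenkel [12] particles of Ref. [4], and measure angles in degrees. Particles are hard discs of unit diameter, all of one handedness, with patches 0, 1, 2 of half-width $w<22.5$. The bisectors of patches 0 and 1 are separated by

$$\phi_0=90+u,\qquad 0<u<30,$$

and the other two pairs by $\theta_0=135-u/2$. Two discs bond if their centers lie within a distance $\lambda$, and the segment joining the centers passes through a patch on each, in the combination 0:1 or 2:2. Ref. [4] takes $\lambda=1.1$ and notes that this choice is arbitrary. We allow $1.1\le\lambda\le1.25$.

Bonds cannot cross, because a convex quadrilateral with sides at least 1 has a diagonal at least $\sqrt2$. A patch holds at most one bond, because two neighbors less than 45° apart would overlap.

By a *network* we mean $N$ oriented particles on a flat torus, joined by non-crossing straight bonds that obey the patch rules, with at most one bond per patch. We place no condition on bond lengths, as in the analytic theory of Ref. [4]. Every configuration of discs is a network. A particle is *saturated* if it has three bonds, and $M$ is the number of unsaturated particles. The symbols $O(\cdot)$, $c>0$ and $K$ denote bounds and constants that do not depend on the network.

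The bonds of a saturated particle form three *corners*. The ring corner, between patches 0 and 1, has ideal angle $\phi_0$. The two outer corners have ideal angle $\theta_0$. Let $\delta$ be the actual angle of a corner minus its ideal angle. The three values of $\delta$ sum to zero, so the *strain* of the particle can be written in three ways:

$$s=\max|\delta|=\sum\delta_+=\sum\delta_- ,\qquad \delta_\pm=\max(\pm\delta,0).\tag{1}$$

The $\delta$ are the differences between the offsets of the three bonds from their patch bisectors. Hence $s\le 2w$, and the particle can turn through an angle $2w-s$ while staying bound. Its rotational free energy, in units of $k_{\rm B}T$ and relative to an unstrained particle, is therefore

$$g_w(s)=-\ln\left(1-\frac{s}{2w}\right),\tag{2}$$

with $g_w=\infty$ for $s\ge2w$. For fixed centers and bonds, the free energies of the saturated particles add exactly.

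### B. Two counting identities

Delete isolated particles and cut the torus along the bonds. Call a face *closed* if it has a boundary and all particles on that boundary are saturated. Call it *open* otherwise.

Follow the boundary of a closed face. The bonding rules send a ring corner to another ring corner. They send an outer corner of type (1,2) to one of type (2,0), and conversely. So a boundary is either a *ring* of $k$ bonds of type 0:1, or an *outer* cycle of $2m$ bonds alternating between 0:1 and 2:2.

**Lemma 1.** *Closed faces are convex polygons, and open faces contain $O(M)$ corners in total. Summing over closed rings and closed outer faces,*

$$\sum_{\rm rings}4(5-k)+\sum_{\rm outer}5(4-m)=N+O(M),\tag{3}$$

$$\sum_{\rm rings}6(k-5)+\sum_{\rm outer}10(m-3)=N+O(M).\tag{4}$$

*Proof.* We may assume there is at least one bond. Define the turning of a corner as 180 minus its angle. By the Gauss–Bonnet theorem, the turnings of a face sum to $360\chi$, where $\chi\le1$ is its Euler characteristic. A corner of a saturated particle turns by at least $45-2w>0$. A closed face thus has $\chi=1$ and is a convex polygon, so $k\ge3$ and $m\ge2$.

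Unsaturated particles have at most $2M$ corners, so there are at most $2M$ open faces. Each of these corners turns by at least $-180$. The corners of saturated particles in open faces therefore have total turning $O(M)$, and so number $O(M)$.

It follows that $\sum k=N+O(M)$ and $\sum m=N+O(M)$. Each saturated particle has total turning 180 and each closed face has total turning 360, so there are $N/2+O(M)$ closed faces. Substitution gives (3) and (4). ∎

The *charge* $Q$ of a closed face is the sum of $\delta$ over its corners. The angle sum of a polygon gives

$$Q_{\rm ring}=k(90-u)-360,\qquad Q_{\rm outer}=m(90+u)-360.\tag{5}$$

### C. Recognizing the false tiling

From now on, *pentagon* means a closed ring with $k=5$. *Hexagon* and *octagon* mean closed outer faces with $m=3$ and $m=4$. All other closed faces are *foreign*, and $W$ is their total number of corners.

A particle is *ordered* if its ring is a pentagon whose five neighboring faces are, in cyclic order, hexagon, hexagon, octagon, hexagon, octagon. Let $N_{\rm d}$ be the number of particles that are not ordered.

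Suppose $N_{\rm d}=0$. Lift the network to the plane and shrink each pentagon to a point. The result is a map of triangles and quadrilaterals with the arrangement 3.3.4.3.4 at every vertex. Replacing its faces by regular polygons gives an edge-to-edge tiling of the Euclidean plane with that vertex type. There is exactly one such tiling, the snub square tiling [13]. So the network is the truncated snub square tiling.

Let $\mathcal J$ be the set of particles that lie in a pentagon and two octagons, and let $J=|\mathcal J|$. Let $T$ be the number of pentagons bordered by three consecutive hexagons.

**Lemma 2.** *The numbers of pentagons, hexagons and octagons are $N/5$, $N/5$ and $N/10$, up to $O(M+W)$. Moreover,*

$$N_{\rm d}\le K\,[\,M+W+\min(J,T)\,].\tag{6}$$

*Proof.* The three counts follow from $\sum k=N+O(M)$, Eq. (3) and Eq. (4), respectively.

Call a pentagon surrounded if it borders only hexagons and octagons, and let $o$ be the number of its sides that border octagons. All but $O(M+W)$ pentagons are surrounded. Each octagon has four 0:1 sides, and all but $O(M+W)$ of these sides belong to surrounded pentagons. Summing over surrounded pentagons,

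$$\sum(o-2)=4\cdot\frac N{10}-2\cdot\frac N5+O(M+W)=O(M+W).$$

A surrounded pentagon without consecutive octagons has $o\le2$. One without three consecutive hexagons has $o\ge2$. In either case, $o=2$ implies that its particles are ordered. The exceptions number at most $J$ in the first case and $T$ in the second, and (6) follows. ∎

The false tiling of Ref. [4] has only 5.6.6, 5.6.8 and 5.8.6 vertices, so it has $M=W=J=0$. It is therefore the truncated snub square tiling. Its primitive cell holds $4\times5=20$ particles, and the 40-particle cell of Ref. [4] contains two primitive cells.

## III. In which three networks are shown to beat all others

In this section we bound the total strain cost of any network. A *cost* is a finite, convex, nondecreasing function $g$ on $[0,\infty)$ with $g(0)=0$. Put

$$a=18-\frac{3u}5,\qquad y=\frac u2,\qquad b=(90-5u)_+,$$

and define

$$f_{\rm F}=\begin{cases}g(a),&u\le180/11,\\[2pt] \tfrac45\,g(y)+\tfrac15\,g(b),&u\ge180/11,\end{cases}\qquad f_*=\min\{g(u),\,f_{\rm F},\,g(30-u)\}.\tag{7}$$

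Section IV shows that these three quantities are the costs per particle of the 4.8.8, false and 6.6.6 networks.

**Theorem 1.** *(i) For every cost $g$ and every network,*

$$\sum_{\rm saturated}g(s_i)\ge Nf_*-KM.\tag{8}$$

*(ii) If $g$ is strictly convex and $f_{\rm F}<\min\{g(u),g(30-u)\}$, then*

$$\sum_{\rm saturated}g(s_i)\ge Nf_{\rm F}+cN_{\rm d}-KM.\tag{9}$$

A fully bonded periodic network has $M=0$, whatever the size of its cell. Under the hypothesis of (ii), only the false tiling can therefore have cost $f_{\rm F}$.

The theorem also covers an infinite, aperiodic, fully bonded network of discs. Keep the $N(R)$ particles within a distance $R$ of the origin, and place them on a large torus. Then $M\le N(R)-N(R-\lambda)$. Since $N(R)=O(R^2)$, we have $M/N\to0$ along some sequence of radii. Along that sequence the boundary terms in (8) and (9) are negligible.

The proof uses two estimates. The first counts corners that are too narrow, and the second counts corners that are too wide.

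### A. Narrow corners

**Lemma 3.** *Let $t=\min(u,a)$. Summing over saturated particles outside $\mathcal J$,*

$$\sum s_i\ge tN-O(M).$$

*If $u>45/4$, then $cW$ may be added to the right side.*

*Proof.* Let $\omega$ be the weight of a face in Eq. (3). The faces of positive weight are these:

| face | $k=3$ | $k=4$ | $m=2$ | $m=3$ |
|---|---|---|---|---|
| $\omega$ | 8 | 4 | 10 | 5 |
| $-Q$ | $90+3u$ | $4u$ | $180-2u$ | $5a$ |

Since $t\le45/4$, each satisfies $-Q\ge t\omega$. None contains a particle of $\mathcal J$. By Eqs. (1) and (3),

$$\sum s_i\ge\sum_{\omega>0}(-Q)\ge t\sum_{\omega>0}\omega\ge tN-O(M).$$

If $u>45/4$, then $t=a>0$, and $-Q>t\omega$ in the first three columns. Every other foreign face has negative weight, with $|\omega|$ at least half its number of corners. The last step discarded these weights, and restoring them supplies the rest of $cW$. ∎

### B. Wide corners

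**Lemma 4.** *Let $h$ be a cost and $\tau$ its right derivative at $y$. Put*

$$\eta=\tau y-h(y)\ge0,\qquad \mu=\min\{h(30-u),\tfrac45h(y)\}.$$

*Then*

$$\sum_{\rm saturated}h(s_i)\ge\mu N+\eta J-O(M).$$

*If $0<\tfrac45h(y)<h(30-u)$, then $cW$ may be added to the right side.*

*Proof.* A cost is superadditive, $h(x+x')\ge h(x)+h(x')$, and lies above its tangent, $h(x)\ge\tau x-\eta$. Call a corner *large* if it lies in a closed outer face with $m\ge4$. Equation (1) gives, for a saturated particle,

$$h(s)\ge h\big((\delta_{\rm ring})_+\big)+\sum_{\rm large}(\tau\delta-\eta)+\eta\,\mathbf 1_{\mathcal J}.\tag{10}$$

The last term appears because a particle with two large corners pays $\eta$ only once. We now sum (10) and collect terms face by face.

An outer face with $m\ge4$ contributes $\tau Q-2m\eta=90\tau(m-4)+2m\,h(y)$. Since $\tau\ge h(y)/y$, this is at least

$$\left[\frac{180}{u}(m-4)+2m\right]h(y)\ \ge\ 8(m-3)\,h(y)\ \ge\ 10(m-3)\mu.\tag{11}$$

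A ring with $k\ge6$ has $Q/k\ge30-u$. By Jensen's inequality it contributes at least $k\,h(Q/k)$. This is at least $Q\,h(z)/z$ for any $0<z\le30-u$. Write $Q=6(30-u)+(k-6)(90-u)$.

- If $u\ge18$, then $Q\ge6(k-5)(30-u)$. Taking $z=30-u$, the contribution is at least $6(k-5)h(30-u)$.
- If $u<18$, then $Q\ge72(k-5)$ and $y<9$. Taking $z=y$, the contribution is at least $8(k-5)h(y)$.

In both cases it is at least $6(k-5)\mu$.

All remaining terms are nonnegative, and all remaining closed faces have nonpositive weight in Eq. (4). So every closed face contributes at least $\mu$ times its weight in (4). This proves the first claim.

Under the additional hypothesis, $\mu=\tfrac45h(y)>0$, and each foreign face exceeds this bound by a fixed amount per corner. For $k\le4$ and $m=2$, the weight is negative. For $m\ge5$, use $180/u>6$ in (11). For $k\ge6$, use $h(30-u)>\mu$ or $8h(y)>6\mu$, according to the case. ∎

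### C. Proof of Theorem 1

There are three ranges of $u$. In each we prove (8). Under the hypothesis of (ii) we also obtain an extra term $c(W+J)$, which gives (9) by Lemma 2.

*Range $u\le180/11$.* Here $g(t)\ge f_*$. Let $\gamma$ be the right derivative of $g$ at $t$. Use $g\ge0$ on $\mathcal J$, and use the tangent at $t$ for the other saturated particles. Lemma 3 gives

$$\sum g(s_i)\ge Ng(t)+[\gamma t-g(t)]J-O(M).$$

The hypothesis of (ii) forces $u>45/4$, so $t=a$ and we gain $\gamma cW$. Strict convexity makes both $\gamma$ and $\gamma t-g(t)$ positive.

*Range $u\ge18$.* Here $b=0$ and $f_{\rm F}=\tfrac45g(y)$. Apply Lemma 4 with $h=g$. Strict convexity gives $\eta>0$.

*Range $180/11<u<18$.* Here $0<b<y<30-u$ and $a=\tfrac45y+\tfrac15b$. Let $L$ be a tangent to $g$ at $b$; its slope is nonnegative. Set $h=g-L$ on $[b,\infty)$ and $h=0$ on $[0,b]$. Then $h$ is a cost, $g\ge L+h$, and $\mu=\tfrac45h(y)$. Apply Lemma 3 to $L$ and Lemma 4 to $h$:

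$$\sum g(s_i)\ge N\left[L(a)+\tfrac45h(y)\right]+\eta J-O(M).$$

Since $L(a)=\tfrac45L(y)+\tfrac15g(b)$, the bracket equals $f_{\rm F}$. If $g$ is strictly convex, then $0<\tfrac45h(y)<h(30-u)$ and $\eta\ge\tau b>0$. ∎

**The rotational free energy.** Theorem 1 also applies to $g_w$ whenever $f_*<\infty$. To see this, replace $g_w$ beyond a point $s_0<2w$ by its second-order Taylor polynomial at $s_0$. The result is a strictly convex cost that lies below $g_w$. For $s_0$ close to $2w$, the finite entries of (7) are unchanged and the infinite ones are arbitrarily large.

## IV. In which the bound is attained and a phase diagram follows

### A. Building the networks

The regular 4.8.8 tiling, with the squares as rings, has $s=u$ at every particle. The regular honeycomb, with one of its three color classes of faces as rings, has $s=30-u$. Both are configurations of discs when the bond length is 1.05.

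The false tiling is needed only for $45/4\le u\le150/7$. Below this range $g(u)\le f_{\rm F}$. Above it, $g(30-u)\le g(\tfrac45y)\le f_{\rm F}$.

Give each pentagon a mirror axis. Label its apex $A$ (the 5.6.6 vertex), the two neighbors of the apex $B$, and the two base vertices $C$. Let its angles be $\phi,\theta_B,\theta_C$, with $\phi+2\theta_B+2\theta_C=540$. Let all octagon angles be 135. The hexagons, with vertices $A,A,B,C,C,B$, then have angles $180-\phi/2$ at $A$, $225-\theta_B$ at $B$ and $225-\theta_C$ at $C$.

First take the symmetric choice $\theta_B=\theta_C=135-\phi/4$. The strain at $A$ is $|\phi-\phi_0|$. At $B$ and $C$, the pentagon, hexagon and octagon corners have deviations

$$\left(45-\frac\phi4-u,\quad \frac\phi4-45+\frac u2,\quad \frac u2\right).\tag{12}$$

The following values of $\phi$ give exactly the cost $f_{\rm F}$, since one particle in five is of type $A$.

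| range of $u$ | $\phi$ | $s_A$ | $s_B=s_C$ |
|---|---|---|---|
| $[45/4,\ 180/11]$ | $108+2u/5$ | $a$ | $a$ |
| $[180/11,\ 18]$ | $180-4u$ | $b$ | $y$ |
| $[18,\ 150/7]$ | $90+u$ | $0$ | $y$ |

For $20\le u\le150/7$ there is also an asymmetric choice: $\phi=90+u$, $\theta_B=120-u/2$ and $\theta_C=105$. The deviations are $(30-3u/2,\,u-30,\,y)$ at $B$ and $(15-u,\,y-15,\,y)$ at $C$. So again $s_A=0$ and $s_B=s_C=y$.

It remains to choose bond lengths. Write $\ell_{AB},\ell_{BC},\ell_{CC}$ for the pentagon sides. Write $\ell_{66}$ for the bond between two hexagons, and $\ell_{68}$ for the 2:2 bond between a hexagon and an octagon. The octagon is equiangular with alternating sides, so it closes automatically. By mirror symmetry, the pentagon and hexagon close if

$$\ell_{BC}=\frac{2\ell_{AB}\sin(\phi/2)-\ell_{CC}}{-2\cos\theta_C},\qquad \ell_{66}=\ell_{CC}-2\ell_{68}\cos(225-\theta_C)-2\ell_{AB}\cos(\phi/2).\tag{13}$$

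In each row below both expressions increase with $\phi$, so it is enough to evaluate the endpoints.

| shape | $\phi$ | $\ell_{AB}$ | $\ell_{CC}$ | $\ell_{68}$ | $\ell_{BC}$ | $\ell_{66}$ |
|---|---|---|---|---|---|---|
| symmetric | $[112.5,\ 1260/11]$ | 1.001 | 1.08 | 1.099 | 1.007–1.072 | 1.004–1.051 |
| asymmetric | $[110,\ 780/7]$ | 1.001 | 1.09 | 1.099 | 1.062–1.090 | 1.041–1.061 |
| symmetric | $[108,\ 112.5]$ | 1.15 | 1.24 | 1.24 | 1.004–1.158 | 1.014–1.131 |

The polygons agree along shared sides, and their angles sum to 360 at each vertex. They therefore form a periodic tiling of the plane.

The discs do not overlap. All sides exceed 1, and all exterior angles lie between 45° and 75°. Consider a vertex of a face and a side of that face not containing it. If the vertex is adjacent to an end of the side, the obtuse angle keeps their distance above 1. Otherwise convexity puts it at least $\sin45^\circ+\sin150^\circ>1$ from the line of that side. So no other vertex lies within unit distance.

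The bound $f_*$ is thus attained by a network at every $u$, provided the patches are wide enough to hold it. It is attained by discs under the following condition:

$$\lambda=1.25,\qquad\text{or}\qquad \phi_0\notin(106.875,\,110).\tag{14}$$

### B. The least possible patch width

**Theorem 2.** *For every $\lambda\in[1.1,1.25]$, a fully bonded network of discs exists if and only if $w\ge w_*$, where*

$$2w_*=\begin{cases}u,&u\le45/4,\\ 18-3u/5,&45/4\le u\le180/11,\\ u/2,&180/11\le u\le20,\\ 30-u,&u\ge20.\end{cases}\tag{15}$$

*If $w<w_*$, every configuration has $M\ge cN$.*

*Proof.* Equation (15) states that $2w_*=\min\{u,\max(a,y),30-u\}$. Apply (8) to $g(s)=(s-2w)_+$. The left side is zero, and $f_*>0$ when $w<w_*$. So $M\ge cN$, which excludes both periodic and aperiodic fully bonded networks.

For $w\ge w_*$, the 4.8.8 and 6.6.6 networks cover the first and last ranges. In the second range use the symmetric shape with $\phi=108+2u/5$. In the third use it with the fixed angle $\phi=1260/11$. By (12), this gives $s_B=s_C=y$ and $s_A=270/11-u\le y$. Both shapes belong to the first row of the table of lengths, so all bonds lie strictly between 1 and 1.1. ∎

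The least width that supports the false tiling in this range is $w=45/11\approx4.09^\circ$, at $\phi_0\approx106.36^\circ$. This accounts for its absence from the $w=4^\circ$ calculation of Ref. [4].

### C. The rotational phase diagram

Take $g=g_w$ and $w>w_*$. For $45/4<u<20$ we have $f_{\rm F}\le g(\max(a,y))<\min\{g(u),g(30-u)\}$. For $u\ge20$ the comparison is between $\tfrac45g(y)$, which increases with $u$, and $g(30-u)$, which decreases. Theorem 1 then gives the following.

**Corollary.** *Among all fully bonded networks, the rotational free energy is minimized by*

- *the 4.8.8 network for $\phi_0\le101.25^\circ$;*
- *the false tiling for $101.25^\circ<\phi_0<90^\circ+u_c$, uniquely in the sense of Eq. (9);*
- *the 6.6.6 network for $\phi_0\ge90^\circ+u_c$.*

*Here $u_c=20$ for $w\le5$. For $w>5$, $u_c$ is the unique root in $(20,150/7)$ of*

$$\left(1-\frac{30-u}{2w}\right)^5=\left(1-\frac{u}{4w}\right)^4.\tag{16}$$

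At $w=10^\circ$ the false tiling is optimal for $101.25^\circ<\phi_0\lesssim111.0^\circ$. Ref. [4] observed its assembly between about 100° and 110°. The corollary also shows that no relaxation of the symmetry assumed there can lower its rotational free energy.

## V. In which the false tiling is shown to be stable at positive temperature

We now include all sources of entropy. Place $N$ discs on a square torus at number density $\rho\le0.45$ and inverse temperature $\beta$, with energy

$$H=-\epsilon\,n_{\rm b}+\sum_{\rm saturated}g(s_i).\tag{17}$$

Here $\epsilon>0$ and $n_{\rm b}$ is the number of bonds. The model of Ref. [4] is $g=0$. A nonzero $g$ represents a bending energy of the arms.

Call a quantity *small* if there is a constant $K$ with the following property. For each $\beta\ge2$ and all sufficiently large $N$, the equilibrium probability that the quantity exceeds $KN(\ln\beta)/\beta$ is at most $e^{-N/2}$.

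**Theorem 3.** *Suppose $2w>\max(a,y)$.*

*(i) Let $g=0$ and $2w<\min(u,30-u)$. Then $M$ is small. So are the deviations of the pentagon, hexagon and octagon counts from $N/5$, $N/5$ and $N/10$.*

*(ii) If, in addition,*

$$2w<\max\left\{\frac{4u}7,\ \frac{9(30-u)}{14}\right\},\tag{18}$$

*then $N_{\rm d}$ is small.*

*(iii) Alternatively, let $g$ be any sufficiently small positive multiple of a cost that satisfies the hypothesis of Theorem 1(ii), and assume (14). Then $M$ and $N_{\rm d}$ are small, with no further restriction on $w$.*

Parts (i) and (ii) include the original range $\lambda=1.1$. The strip in (ii) is nonempty for every $\phi_0$ between 101.25° and 110°. At $\phi_0=108^\circ$, for example, it is $4.5^\circ<w<36^\circ/7$. Part (iii) includes the widths $10^\circ\le w\le20^\circ$ at which Ref. [4] saw assembly.

By the hard-core condition, a disc of fixed radius holds boundedly many particles. So if $N_{\rm d}$ is small, then all but a small number of particles see only ordered particles out to any fixed distance.

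### A. The energy is nearly minimal

Let $E_0=-3\epsilon N/2+Nf_{\rm F}$. We first show that $H-E_0$ is small.

Take the false tiling of discs from Section IV B in cases (i) and (ii), and from Section IV A in case (iii). Its bond lengths lie strictly between 1 and $\lambda$. Its strains are below $2w$, so each disc can be oriented with its bonds strictly inside its patches.

Its cell contains four pentagons, four hexagons and two octagons, with sides below 1.25. Comparison with regular polygons bounds the cell area by 42.1, so the density exceeds 0.47. For large $N$, a roughly square piece with $N$ particles therefore fits in the torus. Its energy is $E_0+O(\sqrt N)$.

Each disc can independently be moved and turned by a small multiple of $1/\beta$ without breaking a bond or causing an overlap. This gives it a phase-space volume $v\beta^{-3}$, with $v>0$ fixed, and changes $\beta H$ by $O(N)$ in total. The $N!$ labelings cancel the usual factor $1/N!$, so the partition function obeys

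$$Z\ge(v\beta^{-3})^N\exp\left[-\beta E_0-K_1N-K_1\beta\sqrt N\right].$$

Configurations with $H\ge E_0+xN$ have total weight at most

$$\frac{(360N/\rho)^N}{N!}\,e^{-\beta(E_0+xN)}\le\left(\frac{360e}{\rho}\right)^Ne^{-\beta(E_0+xN)}.$$

Choose $x=K(\ln\beta)/\beta$ with $K$ large. The ratio of the two bounds is then at most $\exp(-N+K_1\beta\sqrt N)$, as required.

### B. Low energy forces order

We always have $n_{\rm b}\le(3N-M)/2$. In case (iii), Eq. (9) therefore gives

$$H-E_0\ge(\epsilon/2-K)M+cN_{\rm d}.$$

The constant $K$ scales in proportion to $g$, so it is below $\epsilon/2$ for a weak enough bending energy. This proves (iii).

If $g=0$, then $H-E_0\ge\epsilon M/2$, so $M$ is small. Every closed face has $|Q|\le2w$ per corner. By Eq. (5), $|Q|$ per corner is at least

- $u$ for $k\le4$, and $30-u$ for $k\ge6$;
- $45-u/2$ for $m=2$, and $9+u/2$ for $m\ge5$.

Each of these is at least $\min(u,30-u)$, which exceeds $2w$. Hence $W=0$, and Lemma 2 proves (i).

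For (ii), note that the deviations of any two corners of one particle sum to at most $2w$ in magnitude, because all three sum to zero.

A particle in $\mathcal J$ gives two octagons that share a 2:2 bond. Their 16 corners form two pairs, one at each end of that bond, and 12 single corners. Their total charge is $8u$, so $8u\le14\cdot2w$.

Three consecutive hexagons around a pentagon share two 2:2 bonds. Their 18 corners form four pairs and ten single corners. Their total charge is $-9(30-u)$, so $9(30-u)\le14\cdot2w$.

Condition (18) therefore forces $J=0$ or $T=0$. Lemma 2 now gives $N_{\rm d}\le KM$, which proves (ii). ∎

## VI. Conclusions

For patch angles between 90° and 120°, no network has a lower rotational free energy than the best of the three found in Ref. [4]. The phase boundaries and the least patch width that permits full bonding have closed forms. The false tiling is favored for a reason that does not depend on the form of the cost: Euler's formula fixes how much angular mismatch a network must carry, and the false tiling shares it among the particles most cheaply. The same geometry proves that the false tiling is the local structure of the full model at low temperature, in an open region of parameters.

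Three limits of these results should be kept in mind.

1. Without bending energy, stability in the full model is proved only in the narrow strip of Theorem 3(ii). At larger widths Theorem 1 controls the rotational free energy alone, and Ref. [4] finds numerically that other contributions eventually favor the 4.8.8 and 6.6.6 networks.
2. For $\lambda=1.1$ and $106.875^\circ<\phi_0<110^\circ$, Eq. (8) remains a valid lower bound, but we have not shown that discs attain it. This does not affect Theorem 2 or Theorem 3(i,ii).
3. Theorem 3 concerns local structure in equilibrium. It does not establish long-range order or address the kinetics of assembly.

## References

[1] Y. He, Y. Chen, H. Liu, A. E. Ribbe and C. Mao, J. Am. Chem. Soc. **127**, 12202 (2005).

[2] F. Zhang *et al.*, Angew. Chem. Int. Ed. **55**, 8860 (2016).

[3] S. Whitelam, *Minimal positive design for self-assembly of the Archimedean tilings*, arXiv:1606.00493.

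[4] Z. Preisler, B. Saccà and S. Whitelam, *Irregular model DNA particles self-assemble into a regular structure*, arXiv:1707.08080.

[5] M. Antlanger, G. Doppelbauer and G. Kahl, J. Phys.: Condens. Matter **23**, 404206 (2011).

[6] M. N. van der Linden, J. P. K. Doye and A. A. Louis, *Formation of dodecagonal quasicrystals in two-dimensional systems of patchy particles*, arXiv:1111.5782.

[7] S. Whitelam *et al.*, Phys. Rev. X **4**, 011044 (2014).

[8] R. Tamassia, SIAM J. Comput. **16**, 421 (1987).

[9] R. C. Heitmann and C. Radin, J. Stat. Phys. **22**, 281 (1980).

[10] E. Mainini and U. Stefanelli, Commun. Math. Phys. **328**, 545 (2014).

[11] L. De Luca and G. Friesecke, *Crystallization in two dimensions and a discrete Gauss–Bonnet theorem*, arXiv:1605.00034.

[12] N. Kern and D. Frenkel, J. Chem. Phys. **118**, 9882 (2003).

[13] B. Grünbaum and G. C. Shephard, Math. Mag. **50**, 227 (1977).
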